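\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RS}{\mathcal{R}}
\newcommand{\NA}{\mathcal{N}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\rc}{\mathrm{rc}_{\RS}}
\newcommand{\dl}{\mathrm{dl}}
\newcommand{\wid}{\mathrm{wd}}
\newcommand{\stem}{\mathrm{stem}}
\newcommand{\foot}{\mathrm{foot}}
\newcommand{\word}{\mathrm{word}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dsize}[1]{\lVert #1\rVert}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\NTIME}{\mathsf{NTIME}}
\newcommand{\RC}{\mathsf{RC}}

\begin{document}

\title{Runtime Complexity is Nondeterministic Time, up to Logarithmic Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
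\maketitle

\begin{abstract}
\noindent
The runtime complexity of a term rewrite system counts rewrite steps, although one step may duplicate or compare terms of exponential size. Avanzini and Moser proved that this measure is nevertheless polynomially related to time on a Turing machine. Runtime complexity $O(n^k)$ yields nondeterministic time $O(n^{5k+2})$ and, for confluent systems, deterministic time $O(n^{7k+3})$.

We show that the nondeterministic overhead is only polylogarithmic. For full rewriting with arbitrary rules, runtime complexity $O(n^k)$ yields nondeterministic time $n^k\log^{O(1)}n$, and the exponent $k$ is optimal. Results are returned as tree grammars. If a term graph is required, its size is added to the bound, which gives $n^{2k}\log^{O(1)}n$ in the worst case. For confluent systems deterministic time $O(n^{2k}\log n)$ suffices, and a smaller exponent would give a subquadratic simulation of random access machines by Turing machines.
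\end{abstract}

\tableofcontents

\section{Introduction}

Many techniques are by now available to bound the \emph{runtime complexity} of a term rewrite system (TRS), that is, the length of its longest derivations as a function of the size of a basic start term. Such a bound ignores the cost of the individual steps, so it has to be translated before it says anything about computational complexity. For full rewriting and arbitrary rules the translation is due to Avanzini and Moser~\cite{AM10b,AM10c}. By~\cite[Theorem~6.2]{AM10b}, the relations computed by a terminating TRS of runtime complexity $O(n^k)$ are computable on a Turing machine (TM) in nondeterministic time $O(n^{5k+2})$. If the TRS is confluent, deterministic time $O(n^{7k+3})$ suffices.

The proof represents terms as graphs. The following example shows that no implementation of this kind can run in time close to the number of steps.

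\begin{example}\label{ex:copy}
Let $\RS_{\m{copy}}$ consist of the rules
\begin{alignat*}{4}
1\colon&\;& \m{f}(x)&\to\m{half}(x,\m0,\m0,x) &\quad
6\colon&\;& \m{pad}(\m0,z,w)&\to\m{copy}(w,z)\\
2\colon&& \m{half}(\m s(\m s(x)),y,z,w)&\to\m{half}(x,\m s(y),z,w) &
7\colon&& \m{copy}(\m s(x),z)&\to z::\m{copy}(x,z)\\
3\colon&& \m{half}(\m0,\m s(y),z,w)&\to\m{half}(\m s(y),\m0,\m{bit}(z),w) &
8\colon&& \m{copy}(\m0,z)&\to\m{nil}\\
4\colon&& \m{half}(\m s(\m0),\m0,z,w)&\to\m{pad}(w,z,w) &
9\colon&& \m{bit}(z)&\to\m a(z)\\
5\colon&& \m{pad}(\m s(x),z,w)&\to\m{pad}(x,\m s(z),w) &
10\colon&& \m{bit}(z)&\to\m b(z).
\end{alignat*}
Its runtime complexity is $O(n\log n)$. Yet if $n$ is a power of two, then $\m f(\m s^n(\m0))$ has a normal form with more than $n^2$ distinct subterms (see Example~\ref{ex:verify}).
\end{example}

One may therefore ask whether a polynomial loss is inherent in rewriting, or whether it is caused by the representation. We show that for nondeterministic machines the representation alone is responsible. Writing $\Ot(x)$ for $x\log^{O(1)}x$, our results are these.
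\begin{itemize}
\item We introduce certificates for derivations that share contexts as well as subterms and can be checked in quasi-linear time. If $s$ has size at most $\ell$ and admits no derivation longer than $\ell$, then every derivation from $s$ has a certificate of size $O(\ell\log^4\ell)$.
\item Consequently, runtime complexity $O(n^k)$ yields nondeterministic time $\Ot(n^k)$, with results given by grammars (Theorem~\ref{t:main}). With term graphs as output, as in~\cite{AM10b}, the bound is $\Ot(n^k)$ plus time quasi-linear in the size of the output, and is at most $\Ot(n^{2k})$.
\item The exponent $k$ is optimal: the languages accepted with runtime complexity $O(n^k)$ lie between $\NTIME(n^k)$ and $\NTIME(\Ot(n^k))$ (Corollary~\ref{c:tight}).
\item For confluent TRSs we obtain time $O(n^{2k}\log n)$ on a deterministic TM, and we relate any further improvement of this exponent to the simulation of random access machines (Corollary~\ref{c:barrier}).
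\end{itemize}

Polynomial simulations were also given for innermost rewriting in~\cite{AM10a}, for orthogonal TRSs by Dal Lago and Martini~\cite{DM09}, and for call-by-value evaluation with memoisation by Avanzini and Dal Lago~\cite{AD15}. Closest to our approach is the work of Schmidt-Schau\ss~\cite{SS13}, who rewrites terms compressed by tree grammars and shows that a given number of steps can be performed in nondeterministic polynomial time. We know of no earlier quasi-linear bound for full rewriting. Our proof borrows heavy and light edges from Sleator and Tarjan~\cite{ST83}, a classical isoperimetric argument, and results on compressed words. The deterministic upper bound needs only the well-known technique of hash-consing~\cite{Ers58} (compare also~\cite{DF12}); the main contribution is the nondeterministic one.

Section~\ref{s:prelim} fixes notation and states the results we import. Section~\ref{s:cert} defines grammars and certificates, and Section~\ref{s:adequacy} proves that small certificates exist. The machines are built in Section~\ref{s:impl}. Section~\ref{s:discussion} derives the main theorem and examines its optimality.

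\section{Preliminaries}\label{s:prelim}

Our terminology for rewriting is that of~\cite{BN98}. Throughout, $\RS$ is a fixed finite TRS over a finite signature, and constants hidden in $O$ and $\Ot$ may depend on it. Left-hand sides are not variables and contain all variables of the corresponding right-hand sides. The root symbols of left-hand sides are \emph{defined}, and the other symbols are \emph{constructors}. A \emph{value} is a term without defined symbols; in particular it is a normal form. A term is \emph{basic} if it is a defined symbol applied to values.

We write $\dl(s)$ for the maximal length of a derivation from $s$. The \emph{runtime complexity} $\rc(n)$ is the maximum of $\dl(s)$ over all basic terms of size $|s|\leq n$. A bound on $\rc$ is understood to include termination of all basic terms.

Let $\dsize{t}$ be the number of distinct subterms of $t$. This is the number of nodes of the smallest, or \emph{maximally sharing}, term graph for $t$. The depth of $t$ is less than $\dsize t$, and $\dsize t\leq|t|$. If $u=f(u_1,\dots,u_a)$ and $1\leq j\leq a$, we call $(u,j)$ an \emph{edge} from $u$ to its argument $u_j$. The \emph{path} of a position $p$ in $t$ consists of the edges $(t|_q,j)$ with $qj\leq p$, where $\leq$ is the prefix order.

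A \emph{context} has exactly one hole $\square$. A \emph{letter} is a context $f(u_1,\dots,u_{j-1},\square,u_{j+1},\dots,u_a)$, and the terms $u_{j'}$ with $j'\neq j$ are its \emph{side terms}. Every context is a unique composition of letters, read from the root. We thus treat contexts as words, and speak of their length, their factors and their side terms.

TMs have several tapes. A RAM is a deterministic random access machine with the usual instructions on words of logarithmic length. Variables of an input term are written as binary numbers of logarithmic length. Logarithms are to base two.

A \emph{straight-line program} (SLP) is a list of rules $A:=a$ and $A:=BC$, where $a$ is a symbol and $B,C$ are nonterminals defined earlier. Its size is the number of rules. We use three known results.

\begin{lemma}\label{l:slp}
Let $w_1,\dots,w_h$ be non-empty words of total length less than $n$. Suppose that for every $L\geq1$ they have together at most $\delta L$ distinct factors of length $L$. Then there is an SLP of size $O((\delta+h)\log^2n)$ in which every $w_i$ is derived by a nonterminal, and every nonterminal derives a factor of some $w_i$.
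\end{lemma}
\begin{proof}
A single word of length $n$ with at most $\delta L$ distinct factors of each length $L$ has an SLP of size $O(\delta\log^2n)$. This combines~\cite{RRRS13} and~\cite{Ryt03}; see~\cite[Section~II]{KNP23}. Apply it to $w_1\$_1\cdots w_h\$_h$ with distinct fresh separators, a word with at most $(\delta+h)L$ factors of length $L$. Discard unused rules and let $g$ be the size of the resulting SLP.

A nonterminal whose word contains a separator occurs only once in the derivation tree. So the tree has at most $2g$ maximal subtrees free of separators, and each $w_i$ is derived by consecutive ones among them. Keep the nonterminals free of separators, and add at most $2g$ rules for these concatenations.
\end{proof}

\begin{lemma}[Mehlhorn, Sundar and Uhrig~\cite{MSU97}]\label{l:msu}
A RAM can maintain a family of words under creation of one-symbol words, non-destructive concatenation and equality tests. A test takes time $O(1)$. If the $i$-th operation creates a word of length $n$, it takes time $O(\log n\,(\log i\log^*i+\log n))$.
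\end{lemma}

\begin{lemma}[Gurevich and Shelah~\cite{GS89}]\label{l:gs}
Every language decidable in time $\Ot(n)$ on a RAM is accepted in time $\Ot(n)$ by a nondeterministic TM.
\end{lemma}

\section{Term Graphs with Shared Contexts}\label{s:cert}

We begin by seeing why the sharing of subterms is not enough.

\begin{example}\label{ex:verify}
Consider a derivation of $\RS_{\m{copy}}$ from a basic term of size $n$. Each of its terms has at most one occurrence of $\m f$, $\m{half}$, $\m{pad}$ or $\m{copy}$, and all arguments of this symbol other than $z$ are values. Rule~2 decreases the total number of leading symbols $\m s$ in the first two arguments, and rule~3 preserves it. Between two uses of rule~3 this number is halved. So rule~2 is used at most $n$ times and rule~3 at most $1+\log n$ times. Rules~5 and~7 are used at most $n$ times each, and rules 1, 4, 6 and~8 at most once. Altogether $O(n\log n)$ symbols $\m{bit}$ are created, and rules~9 and~10 each consume one. The runtime complexity is therefore $O(n\log n)$.

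For $n=2^j$, the term $\m f(\m s^n(\m0))$ rewrites to a list of $n$ copies of $\m s^n(\m{bit}^j(\m0))$. Let the copies evaluate $\m{bit}^j(\m0)$ to $n$ different values $v$. Then the terms $\m s^i(v)$ with $0\leq i\leq n$ are pairwise distinct subterms of the result.
\end{example}

The result in this example becomes small once the context $\m s^n(\square)$ is stored only once. The following standard formalism permits this. It is known under the names singleton tree grammar and tree straight-line program~\cite{LMS12,SS13}.

\begin{definition}
A \emph{grammar} is a list of definitions. Each introduces a fresh \emph{term name} $X$ or \emph{context name} $A$, mentions only earlier names, and has one of the forms
\begin{gather*}
X:=x,\qquad X:=f(X_1,\dots,X_a),\qquad X:=A[Y],\\
A:=f(X_1,\dots,X_{j-1},\square,X_{j+1},\dots,X_a),\qquad A:=BC,
\end{gather*}
where $x$ is a variable. We write $\sem X$ and $\sem A$ for the term and the context denoted. Names defined by one of the first two forms are \emph{open}.
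\end{definition}

A term graph is thus a grammar in which all names are open. The definitions of context names form an SLP whose symbols are the expressions $f(X_1,\dots,\square,\dots,X_a)$. Let $\word(A)$ be the word derived by $A$ in this SLP. Then $\word(A)=\word(A')$ implies $\sem A=\sem{A'}$.

Let $\theta$ map variables to term names. A name $X$ \emph{displays} a variable $x$ under $\theta$ if $X=\theta(x)$. It displays $f(l_1,\dots,l_a)$ if its definition is $X:=f(X_1,\dots,X_a)$ and each $X_j$ displays $l_j$. If $X$ displays $l$, then $\sem X=l\sigma$ for the substitution $\sigma(x)=\sem{\theta(x)}$.

Two consecutive steps of a derivation split the same term along different paths. We want to verify this without a general equality test for compressed terms. Certificates therefore contain proofs of the splittings they use.

\begin{definition}\label{d:fact}
A \emph{list of facts} for a grammar is a list of triples $(X,A,Y)$, each justified in one of the following ways:
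\begin{enumerate}
\item[(F1)] $X:=A[Y]$;
\item[(F2)] $X:=f(X_1,\dots,X_a)$, \ $A:=f(X_1,\dots,X_{j-1},\square,X_{j+1},\dots,X_a)$ and $Y=X_j$;
\item[(F3)] $A:=BC$, and $(X,B,Z)$ and $(Z,C,Y)$ occur earlier in the list for some $Z$.
\end{enumerate}
\end{definition}

\begin{definition}\label{d:cert}
A \emph{certificate} consists of a grammar, a list of facts, term names $Z_0,\dots,Z_m$, and a justification for each $1\leq i\leq m$. The justification gives a rule $l\to r$ of $\RS$, a map $\theta$ on the variables of $l$, and names $Y,Y'$ that display $l$ and $r$ under $\theta$, such that either
\begin{enumerate}
\item $Z_{i-1}=Y$ and $Z_i=Y'$, or
\item the list has facts $(Z_{i-1},A,Y)$ and $(Z_i,A',Y')$ with $\word(A)=\word(A')$.
\end{enumerate}
All references to definitions and facts are given by their indices. The \emph{size} $\gamma$ of the certificate is $m$ plus the number of definitions and facts. We require $|\word(A)|\leq\gamma$ for all context names $A$.
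\end{definition}

\begin{lemma}\label{l:check}
Every certificate satisfies $\sem{Z_0}\to\dots\to\sem{Z_m}$. A RAM can decide in quasi-linear time whether its input is a certificate.
\end{lemma}
\begin{proof}
By induction along the list, every fact $(X,A,Y)$ satisfies $\sem X=\sem A[\sem Y]$. Hence $\sem{Z_{i-1}}=C[l\sigma]$ and $\sem{Z_i}=C[r\sigma]$, where $C=\square$ in the first case and $C=\sem A=\sem{A'}$ in the second.

As $\RS$ is fixed, each definition, fact and justification is checked in constant time, apart from the conditions on words. The lengths $|\word(A)|$ are computed in one pass, rejecting as soon as one exceeds $\gamma$. The words are then created in the structure of Lemma~\ref{l:msu}, with one operation each, and the required equalities are tested. This takes time $\Ot(\gamma)$.
\end{proof}

\section{Adequacy of Certificates for Term Rewriting}\label{s:adequacy}

We now prove the converse of Lemma~\ref{l:check} with a bound on the size. For this section fix a derivation $t_0\to\dots\to t_m$, where
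\[
t_{i-1}=C_i[l_i\sigma_i]\quad\text{and}\quad t_i=C_i[r_i\sigma_i]
\]
for a rule $l_i\to r_i$, and let $p_i$ be the position of the hole in $C_i$. Let $U$ be the set of all subterms of $t_0,\dots,t_m$. We also fix a set $Q\subseteq U$ of terms that are to receive open names.

The contexts $C_i$ can have total length quadratic in $m$, and we must show that they are repetitive. The reason is that a term with short derivations cannot have many parallel redexes.

\begin{definition}
The \emph{width} $\wid(u)$ of a term $u$ is the largest number of pairwise parallel redex positions in $u$. An edge $(u,j)$ is \emph{light} if $\wid(u_{j'})\geq\max\{1,\wid(u_j)\}$ for some $j'\neq j$. It is \emph{heavy} if it is not light and $\wid(u_j)>0$. We set
\[
W=\max\{2,\wid(t_0),\dots,\wid(t_m)\}\quad\text{and}\quad M=2+\dsize{t_0}+m\log W+|Q|.
\]
\end{definition}

Parallel redexes can be contracted one after the other, so $\wid(t_i)\leq\dl(t_0)$ whenever $t_0$ terminates. A step increases the depth by at most a constant, so all terms in $U$ have depth $O(M)$.

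\begin{lemma}\label{l:heavy}
\begin{enumerate}
\item If $(u,j)$ is heavy, then all other edges from $u$ are light.
\item Every edge on the path of $p_i$ in $t_{i-1}$ is light or heavy.
\item A path in any $t_i$ has at most $1+\log W$ light edges.
\end{enumerate}
\end{lemma}
\begin{proof}
If $(u,j)$ is heavy, then $\wid(u_j)\geq1$ and all other arguments have smaller width. This gives the first assertion. The second holds because each of these edges leads to a term that contains a redex. For the third, note that $\wid(u)$ is at least the sum of the widths of the arguments of $u$. So widths do not decrease towards the root, and a light edge $(u,j)$ satisfies $\wid(u)\geq\max\{1,2\wid(u_j)\}$.
\end{proof}

Only a few members of $U$ will be named in the certificate.

\begin{definition}\label{d:explicit}
The set $E\subseteq U$ of \emph{explicit} terms consists of
\begin{enumerate}
\item[(E1)] the subterms of $t_0$ and the terms $t_1,\dots,t_m$;
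\item[(E2)] the terms $v\sigma_i$, where $v$ is a subterm of $l_i$ or $r_i$;
\item[(E3)] all arguments of $u$, for each light edge $(u,j)$ on the path of $p_i$ in $t_{i-1}$ or in $t_i$;
\item[(E4)] the members of $Q$ and their arguments.
\end{enumerate}
\end{definition}

By Lemma~\ref{l:heavy}(3) we have $|E|=O(M)$. Say that $u\in U$ is \emph{born} at the least $i$ such that $u$ is a subterm of $t_i$. For $i\geq1$, the subterms of $t_i$ at positions parallel to $p_i$, and those inside the instances of variables of $r_i$, already occur in $t_{i-1}$. By (E1) and (E2) we obtain the following alternative for a term $u$ born at $i$:
\begin{equation}\label{eq:born}\tag{$\dag$}
\text{$u$ and all its arguments are explicit, \ or \ $i\geq1$ and $u=t_i|_q$ for some $q<p_i$.}
\end{equation}

\begin{lemma}\label{l:side}
\begin{enumerate}
\item If $u\in U$ and $(u,j)$ is light, then $u_j$ is explicit.
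\item All side terms of $C_1,\dots,C_m$ are explicit.
\end{enumerate}
\end{lemma}
\begin{proof}
We show by induction on $i$ that the first assertion holds for the terms born up to $i$, and the second for $C_1,\dots,C_i$. For $i=0$ this follows from (E1).

Let $i\geq1$, and let $(u,j)$ be an edge on the path of $p_i$ in $t_{i-1}$. The side terms of the corresponding letter of $C_i$ are the $u_{j'}$ with $j'\neq j$. If $(u,j)$ is light, they are explicit by (E3). Otherwise $(u,j)$ is heavy and all edges $(u,j')$ are light, by Lemma~\ref{l:heavy}, so the induction hypothesis applies. This proves the second assertion for $C_i$.

Now let $u$ be born at $i$. By \eqref{eq:born} we may assume $u=t_i|_q$ with $q<p_i$. The arguments of $u$ off the path of $p_i$ are side terms of $C_i$, hence explicit. The argument on the path is explicit by (E3) if its edge is light.
\end{proof}

\begin{lemma}\label{l:stem}
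Every $u\in U$ has at most one edge to a non-explicit term. If we start at $u$ and follow such edges for as long as possible, the context traversed is empty or a factor of some $C_i$.
\end{lemma}
\begin{proof}
Suppose $u$ has a non-explicit argument. By \eqref{eq:born}, $u=t_i|_q$ for some $i$ and $q<p_i$. All side terms of $C_i$ are explicit. So from $u$, and from every later term strictly above $p_i$ on this path, only the edge on the path can lead to a non-explicit term. The walk stops strictly above $p_i$, because $t_i|_{p_i}=r_i\sigma_i$ is explicit.
\end{proof}

We call the context traversed the \emph{stem} of $u$, and the term reached its \emph{foot}. Thus $u=\stem(u)[\foot(u)]$, all arguments of $\foot(u)$ are explicit, and no term visited after $u$ is explicit. Stems play a part similar to the spines used in~\cite{LMR18} to navigate in a given grammar. The next lemma shows that the contexts $C_i$, and with them the stems, are repetitive.

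\begin{lemma}\label{l:factors}
For every $L\geq1$, the words $C_1,\dots,C_m$ have $O(ML)$ distinct factors of length $L$.
\end{lemma}
\begin{proof}
Given such a factor $C$, take the least $i$ such that $C$ occurs in $C_i$. Fix an occurrence, and consider the corresponding $L$ edges on the path of $p_i$ in $t_{i-1}$. For each $i$, at most $L(1+\log W)$ occurrences contain a light edge. This accounts for $O(ML)$ factors.

Otherwise all $L$ edges are heavy. A term has at most one heavy edge, so $C$ is determined by the subterm $u$ of $t_{i-1}$ at which the occurrence starts. It remains to count these terms $u$. At most $|E|$ of them are explicit. If $u$ is not explicit, then \eqref{eq:born} gives $u=t_h|_q$ with $1\leq h<i$ and $q<p_h$.

Suppose that the path of $p_h$ in $t_h$ continues from $q$ with $L$ edges none of which is light. By Lemma~\ref{l:heavy}(1), the only edge that is not light from a term with a heavy edge is that heavy edge. So these $L$ edges coincide, one by one, with the $L$ heavy edges from $u$. Then $C$ is a factor of $C_h$, contradicting the choice of $i$. Hence the path ends or meets a light edge within $L$ edges from $q$. This leaves at most $L(2+\log W)$ positions $q$ for each $h$, and $O(ML)$ terms in total.
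\end{proof}

A second difficulty remains. A fact concerns a context together with the term it is applied to, and one context may be applied to many terms. Widths give no control over this when step $i$ turns a long part of its path into normal forms. What helps is that the instances of a context differ at one position only, like the points of an axis-parallel line. The following lemma is a form of the edge-isoperimetric inequality for cubes (compare~\cite{Hart76}), and its proof is the usual induction.

\begin{lemma}\label{l:lines}
Let $T$ be a finite non-empty set of terms, and let $K$ be a finite set of contexts that all have the same length $L\geq1$. There are at most $|K|+|T|\log|T|$ pairs $(u,C)\in T\times K$ such that $u=C[v]$ for some term $v$.
\end{lemma}
\begin{proof}
A \emph{line} is a set of $d$-tuples of terms obtained by fixing all coordinates but one. For a finite non-empty set $S$ of $d$-tuples, let $e(S)$ be the sum of $|\lambda\cap S|-1$ over all lines $\lambda$ that meet $S$. We show $e(S)\leq|S|\log|S|$ by induction on $d$. For $d=0$ there are no lines.

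For $d\geq1$, split $S$ by the first coordinate into classes $S_1,\dots,S_h$, where $S_1$ is largest. The lines along the first coordinate are disjoint, and at least $|S_1|$ of them meet $S$. So they contribute at most $|S|-|S_1|$. Every other line meets only one class. Since $|S_j|\leq|S|/2$ for $j\geq2$, the induction hypothesis yields
\[
e(S)\leq|S_1|\log|S_1|+\sum_{j\geq2}|S_j|\,(1+\log|S_j|)\leq|S|\log|S|.
\]

Now put two terms of $T$ in the same group if they agree at all positions of length less than $L$. Within a group, a term is determined by the tuple of its subterms at depth $L$. The instances $C[v]\in T$ of a context $C\in K$ belong to one group and lie on one line of that group, and different contexts give different pairs of group and line. So the number of pairs $(u,C)$ is at most $|K|$ plus the sum of $e(S)$ over all groups $S$. This sum is at most $|T|\log|T|$.
\end{proof}

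\begin{definition}
Let $u\in E$ with $\foot(u)=f(v_1,\dots,v_a)$, and let $1\leq j\leq a$. The \emph{arc} $[u,j]$ leads from $u$ to $v_j$. Its \emph{label} is $\stem(u)$ followed by the letter $f(v_1,\dots,v_{j-1},\square,v_{j+1},\dots,v_a)$.
\end{definition}

Let $C_i$ be non-empty, and consider the path of $p_i$ in $t_{i-1}$ or in $t_i$. It begins and ends at explicit terms, and by Lemma~\ref{l:side} it enters a non-explicit argument whenever there is one. So from each of its explicit terms other than the last it follows the stem, and then moves to an argument of the foot. The path thus splits into consecutive arcs whose labels concatenate to $C_i$. We call this word of arcs a \emph{trace}. There are at most $2m$ traces.

\begin{lemma}\label{l:traces}
There is an SLP of size $O(M\log^3M)$ in which every trace is derived by a nonterminal, and every nonterminal derives a factor of a trace.
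\end{lemma}
\begin{proof}
The \emph{code} of a trace is obtained by replacing each arc $\alpha$, with a label of length $h$, by $\alpha\#^{h-1}$, where $\#$ is a fresh symbol. The symbols of the code correspond to the edges of the path. A symbol differs from $\#$ exactly if its edge starts at an explicit term.

We count the factors of length $L$ of the codes; we may assume $L=O(M)$. Consider an occurrence of a factor other than $\#^L$. Let $u$ be the term at which its first edge starts, and let $C$ be the corresponding factor of $C_i$, so that $u=C[v]$ for some $v$. The pair $(u,C)$ determines all $L$ edges. Hence it determines the places of the symbols $\#$, and every arc that starts in the factor, except possibly for the index $j$ of the last one. So each pair $(u,C)$ accounts for $O(1)$ factors.

One of the $L$ edges starts at an explicit term. Therefore $u$ belongs to
\[
T=E\cup\{u'\in U : |\stem(u')|<L\}.
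\]
A non-explicit $u'\in U$ occurs in some $t_i$, and there it has a nearest explicit ancestor $z$. Then $u'$ is visited by the stem of $z$, so it is determined by $z$ and $|\stem(u')|$. This shows $|T|\leq|E|(L+1)=O(ML)$.

By Lemma~\ref{l:factors} there are $O(ML)$ candidates for $C$. By Lemma~\ref{l:lines} there are thus $O(ML\log M)$ pairs $(u,C)$, and the codes have $O(ML\log M)$ distinct factors of length $L$. Their total length is $O(M^2)$. Lemma~\ref{l:slp} gives an SLP of size $O(M\log^3M)$ for the codes. Erase $\#$, delete the nonterminals that now derive the empty word, and eliminate the resulting rules of the form $A:=B$.
\end{proof}

\begin{theorem}[Adequacy]\label{t:adequacy}
There is a certificate of size $O(M\log^3M)$ with $\sem{Z_i}=t_i$ for $0\leq i\leq m$. Its grammar has a name $X_u$ denoting $u$ for every $u\in E$, and $Z_i=X_{t_i}$. If $u$ is a subterm of $t_0$ or belongs to $Q$, then $X_u$ is open and its definition refers to the names $X_{u_j}$ of the arguments of $u$.
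\end{theorem}
\begin{proof}
\emph{Terms.} By Lemmas~\ref{l:stem}, \ref{l:factors} and~\ref{l:slp}, the non-empty stems of explicit terms are derived by nonterminals $P_u$ of an SLP of size $O(M\log^2M)$. We keep only the nonterminals on which some $P_u$ depends. All side terms involved are explicit by Lemma~\ref{l:side}. Replacing each side term $v$ by $X_v$ turns the rules into definitions of context names.

For a variable $u\in E$ put $X_u:=u$. For any other $u\in E$ let $\foot(u)=f(v_1,\dots,v_a)$. If the stem is empty, put $X_u:=f(X_{v_1},\dots,X_{v_a})$. Otherwise put
\[
F_u:=f(X_{v_1},\dots,X_{v_a})\quad\text{and}\quad X_u:=P_u[F_u].
\]
The name $X_u$ depends on $X_v$ only if $v$ is a proper subterm of $u$. So the definitions can be ordered to form a grammar, and $\sem{X_u}=u$. If all arguments of $u$ are explicit, then $X_u$ is open. This proves the last assertion.

\emph{Arcs.} For an arc $\alpha=[u,j]$ put $B_\alpha:=f(X_{v_1},\dots,\square,\dots,X_{v_a})$ with the hole at index $j$. If the stem of $u$ is empty, let $A_\alpha$ be the name $B_\alpha$; otherwise put $A_\alpha:=P_uB_\alpha$. In the first case $(X_u,A_\alpha,X_{v_j})$ is a fact by (F2). In the second it follows by (F3) from $(X_u,P_u,F_u)$ and $(F_u,B_\alpha,X_{v_j})$, which hold by (F1) and (F2). There are $O(M)$ arcs.

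\emph{Traces.} Take the SLP of Lemma~\ref{l:traces}. Identify a nonterminal with rule $A:=\alpha$ with $A_\alpha$, and add the rules $A:=BC$ to the grammar. Each nonterminal $A$ derives consecutive arcs, leading from some $u\in E$ to some $v\in E$. We list the fact $(X_u,A,X_v)$, which is justified inductively by (F3).

\emph{Steps.} For step $i$ let $\theta(x)=X_{x\sigma_i}$, $Y=X_{l_i\sigma_i}$ and $Y'=X_{r_i\sigma_i}$. By (E2), all arguments of $v\sigma_i$ are explicit for every non-variable subterm $v$ of $l_i$ or $r_i$. Hence $Y$ and $Y'$ display $l_i$ and $r_i$ under $\theta$. If $C_i$ is empty, then $Z_{i-1}=Y$ and $Z_i=Y'$. Otherwise let $A$ and $A'$ derive the two traces of step $i$. The facts $(Z_{i-1},A,Y)$ and $(Z_i,A',Y')$ are listed. Both $\word(A)$ and $\word(A')$ equal $C_i$ with each side term $v$ replaced by $X_v$, so they coincide.

Finally, every context name denotes a context that occurs in a member of $U$, so its word has length $O(M)$. Adding $O(M)$ unused definitions, if necessary, ensures the length condition of Definition~\ref{d:cert}.
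\end{proof}

\section{Implementing Term Rewriting in Quasi-Linear Time}\label{s:impl}

Following~\cite{AM10b}, we fix a finite set $\NA$ of values, the \emph{non-accepting patterns}, and call a term \emph{accepting} if it is not an instance of any of them. The patterns need not be linear, so our machines also have to verify that certain subterms are different.

\begin{lemma}\label{l:nondet}
There are nondeterministic TMs that behave as follows on a terminating input term $s$, where $\ell=|s|+\dl(s)$. Each accepting run outputs an accepting value $t$ with $s\to^*t$. Conversely, every such $t$ is output
\begin{enumerate}
\item by the first machine as a grammar with a distinguished name, in a run of length $\Ot(\ell)$;
\item by the second machine as a maximally sharing term graph, in a run of length $\Ot(\ell+\dsize t)$.
\end{enumerate}
Moreover $\dsize t=O(\ell^2)$.
\end{lemma}
\begin{proof}
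A term $t$ fails to be an instance of a pattern $\pi$ exactly if one of the following witnesses exists:
\begin{itemize}
\item a common position of $\pi$ and $t$ at which $\pi$ has a function symbol and $t$ has a different symbol;
\item positions $q_1,q_2$ of the same variable in $\pi$, and a position $q$, such that $t$ has different symbols at $q_1q$ and $q_2q$.
\end{itemize}
Indeed, if there is no witness of the first kind, then all positions of $\pi$ occur in $t$. Matching can then fail only because two subterms $t|_{q_1}$ and $t|_{q_2}$ differ, and a minimal position $q$ at which they differ is a witness of the second kind.

The first machine guesses a certificate and a witness for every pattern in $\NA$, and checks the following.
\begin{enumerate}
\item[(a)] The guessed certificate satisfies Definition~\ref{d:cert}.
\item[(b)] Unfolding $Z_0$ through open names gives $s$.
\item[(c)] No definition on which $Z_m$ depends contains a defined symbol.
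\item[(d)] The positions of each witness can be followed from $Z_m$ through open names, and lead to open names that show the required symbols.
\end{enumerate}
By Lemma~\ref{l:check}, a RAM performs these checks in time quasi-linear in the length of $s$ and the guess. By Lemma~\ref{l:gs}, so does a nondeterministic TM. If they succeed, $\sem{Z_m}$ is an accepting value reachable from $s$, and the machine outputs the grammar and $Z_m$.

Conversely, let $s=t_0\to\dots\to t_m=t$, where $t$ is an accepting value. Then $m\leq\ell$, $W\leq\max\{2,\ell\}$, and all $t_i$ have depth $O(\ell)$. Choose witnesses, and let $Q$ consist of the subterms of $t$ at all prefixes of their positions. Then $|Q|=O(\ell)$ and $M=O(\ell\log\ell)$. Theorem~\ref{t:adequacy} provides a certificate of size $O(\ell\log^4\ell)$ that passes all checks. This proves the first assertion.

The second machine checks in addition that $Z_m$ and the names on which it depends are open and have pairwise different right-hand sides. It outputs only these definitions, which form a maximally sharing term graph. To see that a suitable certificate exists, let $Q$ be the set of all subterms of $t$; then $M=O(\ell\log\ell+\dsize t)$.

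Finally, step $i$ creates at most $|p_i|+|r_i|=O(\ell)$ new subterms, so $\dsize t=O(\ell^2)$.
\end{proof}

If one normal form is enough, we are free to choose the strategy. Innermost rewriting with hash-consing then avoids all copying.

\begin{lemma}\label{l:det}
Suppose that $|s|\leq\ell$ and that no innermost derivation from $s$ is longer than $\ell$. Then the maximally sharing term graph of some normal form of $s$ can be computed, and tested for being an accepting value, in time $O(\ell\log\ell)$ on a RAM and in time $O(\ell^2\log\ell)$ on a deterministic TM.
\end{lemma}
\begin{proof}
We treat the variables of $s$ as constants. The machine keeps a table of pairwise different entries $f(i_1,\dots,i_a)$, where the $i_j$ are indices of earlier entries. Every entry denotes a normal form, and different indices denote different terms. It also keeps a value stack, initially empty, and a control stack, which initially holds $s$ in postfix order with the first symbol on top.

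In each round the top item of the control stack is removed. An index is moved to the value stack. For a symbol $f$ of arity $a$, the machine pops $a$ indices and tests whether a left-hand side matches $f(i_1,\dots,i_a)$. Since equal terms have equal indices, this takes $O(1)$ table accesses and comparisons, even for non-left-linear rules. If a rule $l\to r$ matches, then $r$ is pushed on the control stack in postfix order, with its variables replaced by the matching indices. Otherwise $f(i_1,\dots,i_a)$ denotes a normal form. It is looked up in the table, inserted if absent, and its index is pushed on the value stack.

The value stack followed by the control stack always spells a term in postfix order. This term is initially $s$ and changes only by innermost steps. So at most $\ell$ rules are applied, and there are $O(\ell)$ rounds and entries. When the control stack is empty, one index remains, and it denotes a normal form of $s$. Extracting and renumbering the entries reachable from it, inspecting their symbols and matching the patterns in $\NA$ takes $O(\ell)$ further table accesses.

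On a RAM an access costs $O(\log\ell)$, using a balanced search tree. On a TM it costs one scan of the table, which has $O(\ell\log\ell)$ bits, and a stack operation costs $O(\log\ell)$.
\end{proof}

\section{Discussion}\label{s:discussion}

We now translate the results into statements on computational complexity, using the notion of computation of~\cite[Definition~6.1]{AM10b}.

\begin{definition}
The TRS $\RS$ \emph{computes} a binary relation $R$ on values if there are a defined symbol $\m f$ and a finite set $\NA$ of non-accepting patterns such that $R(s,t)$ holds exactly if $\m f(s)\to^*t$ and $t$ is accepting.
\end{definition}

If $\RS$ is confluent, then $R$ is a partial function. A machine \emph{computes $R$ in time $T(n)$} if all its runs on an input $s$ of size $n$ halt within $T(n)$ steps, and the terms represented by the outputs of its accepting runs are exactly the $t$ with $R(s,t)$.

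\begin{theorem}\label{t:main}
Let $\RS$ be a TRS with $\rc(n)=O(n^k)$ for an integer $k\geq1$, and let $R$ be a relation computed by $\RS$.
\begin{enumerate}
\item $R$ is computable by a nondeterministic TM in time $\Ot(n^k)$, with results given by grammars.
\item With results given by term graphs, $R$ is computable by a nondeterministic TM in time $\Ot(n^{2k})$, and each result $t$ is output by a run of length $\Ot(n^k+\dsize t)$.
\item If $\RS$ is confluent, then $R$ is computable in time $O(n^{2k}\log n)$ by a deterministic TM and in time $O(n^k\log n)$ by a RAM, with results given by term graphs. Here it suffices that the bound $O(n^k)$ holds for innermost derivations.
\end{enumerate}
\end{theorem}
\begin{proof}
For a value $s$ of size $n$ the term $\m f(s)$ is basic, so $|\m f(s)|+\dl(\m f(s))=O(n^k)$. The first two assertions follow from Lemma~\ref{l:nondet}, once the machines are equipped with a clock that rejects runs exceeding the stated overall bound. The third follows from Lemma~\ref{l:det}, because normal forms of a confluent TRS are unique.
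\end{proof}

By Example~\ref{ex:verify}, a TRS of runtime complexity $\ell$ can have results whose term graphs need $\Omega(\ell^2/\log^2\ell)$ nodes. So the change of representation in the first assertion is necessary, and the quadratic overhead in the second is optimal up to logarithmic factors.

We next show that the exponent in the first assertion cannot be lowered either, even for decision problems. Identify words over $\{\m0,\m1\}$ with terms built from two unary constructors and a constant $\varepsilon$. A TRS \emph{accepts} a language if it computes a relation $R$ such that the language consists of the words $x$ with $R(x,t)$ for some $t$. Let $\RC_k$ be the class of languages accepted by TRSs of runtime complexity $O(n^k)$.

Machines are easily encoded as TRSs, but runtime complexity refers to \emph{all} basic terms, including those that encode unreachable configurations. We therefore add a clock. A \emph{program} consists of a value $\iota$ whose only variable is $x$, and of finitely many \emph{instructions} $\pi\Rightarrow\rho$. Here $\pi$ and $\rho$ are values, $\pi$ is linear and does not unify with the constant $\m{true}$, and all variables of $\rho$ occur in $\pi$. Instructions are applied at the root only. The program accepts a word if they lead from $\iota$, with this word substituted for $x$, to $\m{true}$. It is \emph{deterministic} if no two left-hand sides unify after renaming.

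\begin{lemma}\label{l:clock}
Suppose a program has, for every word of length $n$ that it accepts, an accepting computation of $O(n^k)$ steps, where $k\geq1$. Then its language is accepted by a terminating TRS of runtime complexity $O(n^k)$. If the program is deterministic, the TRS is confluent.
\end{lemma}
\begin{proof}
Choose $c$ such that $c(n+1)^k$ steps suffice, and let $e=\m0^c(\varepsilon)$. We use two defined symbols $\m f$ and $\m g$, and the rules
\begin{align*}
\m f(x)&\to\m g(\underbrace{x,\dots,x}_{k},e,x,\iota),\\
\m g(y_1,\dots,y_{k+1},z,\m{true})&\to\m{true},\\
\m g(y_1,\dots,y_{j-1},b(y_j),\varepsilon,\dots,\varepsilon,z,\pi)&\to\m g(y_1,\dots,y_j,d_{j+1},\dots,d_{k+1},z,\rho).
\end{align*}
The last rule is included for all $1\leq j\leq k+1$, all $b\in\{\m0,\m1\}$ and all instructions $\pi\Rightarrow\rho$, with variables renamed apart. In it, $d_i=z$ for $i\leq k$ and $d_{k+1}=e$.

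The first $k+1$ arguments of $\m g$ form a counter that each instruction decrements. On a word of length $n$ it allows exactly $(c+1)(n+1)^k-1\geq c(n+1)^k$ instructions. The only value that can be reached is $\m{true}$. So with $\NA=\varnothing$ the TRS accepts the language of the program.

Every reduct of a basic term of size $n$ is basic or equal to $\m{true}$. Consider the numbers of leading symbols $\m0$ and $\m1$ in the first $k$ arguments of $\m g$. They never exceed $n$, and their vector decreases lexicographically in each step with $j\leq k$. So there are at most $(n+1)^k$ such steps. Each is followed by at most $c$ consecutive steps with $j=k+1$, and at most $n+c$ of those occur at the start. Hence the runtime complexity is $O(n^k)$.

All rules decrease in the lexicographic path order in which $\m f$ is above $\m g$ and $\m g$ is above the constructors, so the TRS terminates. For a deterministic program it is orthogonal, and thus confluent.
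\end{proof}

\begin{corollary}\label{c:tight}
For every integer $k\geq1$,
\[
\NTIME(n^k)\subseteq\RC_k\subseteq\NTIME(\Ot(n^k)).
\]
Some terminating TRS of runtime complexity $O(n^k)$ accepts a language that belongs to $\NTIME(n^{k-\epsilon})$ for no $\epsilon>0$. Moreover $\RC_k\subsetneq\RC_{k+1}$.
\end{corollary}
\begin{proof}
Represent a configuration of a TM by a value that holds the state and two stacks for each tape. Each transition becomes finitely many instructions, so Lemma~\ref{l:clock} gives the first inclusion. The second is Theorem~\ref{t:main}(1).

The nondeterministic time hierarchy theorem~\cite{SFM78,Zak83} states that $\NTIME(T)\not\subseteq\NTIME(T')$ if $T$ is time-constructible and $T'(n+1)=o(T(n))$. For $k\geq2$ it yields a language in $\NTIME(n^k)$ outside $\NTIME(n^k/\log n)$, to which we apply Lemma~\ref{l:clock}. For $k=1$ take parity, which requires reading the whole input. Finally, $\RC_k\subseteq\NTIME(n^{k+1/2})\subsetneq\NTIME(n^{k+1})\subseteq\RC_{k+1}$.
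\end{proof}

For deterministic TMs we do not prove that the exponent $2k$ is optimal. However, lowering it would improve by a polynomial factor on the quadratic simulation of RAMs by TMs due to Cook and Reckhow~\cite{CR73}. We know of no such improvement.

\begin{corollary}\label{c:barrier}
Let $k\geq2$ and $0<\epsilon\leq1$. Suppose that the functions computed by terminating confluent TRSs of runtime complexity $O(n^k)$ are all computable by deterministic TMs in time $O(n^{2k-\epsilon})$. Put $T(n)=n^{k-\epsilon/4}$. Then there is $\eta>0$ such that every language decidable in time $O(T)$ on a RAM is decidable in time $O(T^{2-\eta})$ on a deterministic TM.
\end{corollary}
\begin{proof}
A deterministic program simulates a RAM with polylogarithmic overhead. Registers are lists of bits, on which arithmetic is done as on a TM. The memory is a binary trie. To access a cell, the program descends along the bits of the address, keeps the siblings on a stack, and rebuilds the trie on the way back. The simulation takes $\Ot(T)=O(n^k)$ steps. By Lemma~\ref{l:clock} and the assumption, the language is decidable on a deterministic TM in time $O(n^{2k-\epsilon})$. This equals $O(T^{2-\eta})$ for $\eta=2\epsilon/(4k-\epsilon)$.
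\end{proof}

Two questions remain. We have not tried to minimise the logarithmic factors in Theorem~\ref{t:main}. Also, the bound on \emph{all} derivations from the start term entered our proof through the width. Theorem~\ref{t:adequacy} holds without it, but then $\log W$ can be linear in $\dsize{t_0}+m$, and the bound on certificates becomes quadratic up to logarithmic factors. We leave open whether, for an arbitrary TRS, reachability within $m$ steps can be verified in nondeterministic time quasi-linear in $m$ and the sizes of the two terms.

\end{document}
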